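\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\rbar}{\overline{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\Large Singularity structures in finite mixtures: short proofs\\[2mm]
and a Gaussian reduction for the skew-normal kernel}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ho and Nguyen showed that the singularity level and index of a finite mixture control the rates of parameter estimation. For over-fitted skew-normal mixtures they bounded both quantities by the order at which a system of polynomial equations becomes unsolvable. We give short, self-contained proofs of these two theorems. The first follows from a description of singularity by almost everywhere convergence. The second follows from one identity for the skew-normal moment generating function, which replaces the differential equations of the kernel and the inductive elimination of its derivatives. The identity also splits the polynomial system into two copies of the Gaussian system. Hence generic over-fitted skew-normal mixtures have the same singularity level as Gaussian ones.
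\end{abstract}

\section{Introduction}

When the Fisher information of a mixture model is degenerate, its parameters may be much harder to estimate than its density. Chen \cite{Chen} studied this loss for over-fitted mixtures with strongly identifiable kernels, Nguyen \cite{Nguyen} expressed it in Wasserstein distances, and Heinrich and Kahn \cite{HK} found the local minimax rates. Location-scale Gaussian kernels are not strongly identifiable. For them, Ho and Nguyen \cite{HN16} tied the rate to a polynomial system, whose exact order was recently determined by Zhang and Zhang \cite{ZZ} using a sign-change bound of Kalai, Moitra and Valiant \cite{KMV}. See \cite{NW} for a survey.

A theory for general kernels was developed by Ho and Nguyen in \cite{HN}, with skew-normal mixtures as its principal application. That paper is our subject.

\subsection{Main results}

We reprove the two central theorems of \cite{HN}, with no added hypotheses. Theorem~\ref{thm:general} says that singularity level $r$ gives the bound $V(p_G,p_{G_0})\gtrsim W_{r+1}^{r+1}(G,G_0)$, and so turns a root-$n$ density estimate into a parameter estimate with rate $n^{-1/(2r+2)}$. It contains Theorems 3.1 and 3.3(b) of \cite{HN} and their versions for the singularity index. Theorem~\ref{thm:skew} is Theorem 4.1 of \cite{HN}, the bound on the level and index of an over-fitted skew-normal mixture. No lemma of \cite{HN} is used.

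\subsection{Techniques}

Our proof of the general theorem is a shortened form of the compactness argument in \cite{HN}. A single lemma takes over the work of the separate arguments given there for invariance, monotonicity, the two norms, and the local and global bounds.

The larger saving is in the skew-normal theorem. The only earlier proof known to us, that of \cite{HN}, derives two partial differential equations for the kernel, eliminates derivatives by one induction, proves the remaining ones independent by another, and then extracts polynomial limits from the resulting coefficients. We apply the fundamental theorem of calculus to the moment generating function and read off all orders at once from Cauchy's estimate. The only facts about special functions that we quote are the formula for this transform and the asymptotic series of the Mills ratio.

Several ingredients are borrowed. The Gaussian system and the scaling of location by $\eps$ and of the other parameters by $\eps^2$ come from \cite{HN16,HN}. Proving independence by comparing the growth of transforms is Teicher's method \cite{Teicher}, and Jain et al.\ \cite{Jain} used such asymptotics for the identifiability of skew-normal mixtures. Density distances are compared with finitely many moments in \cite{WY,WMN}, and, for location-scale Gaussian mixtures, in \cite{NLRH}.

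\subsection{Implications}

The proof shows that the order of the skew-normal system does not depend on the parameter values and equals the Gaussian order. This corrects a computation in \cite{HN} which suggested that skew-normal mixtures can be estimated faster than Gaussian ones. Combined with \cite{ZZ}, it gives the exact level and index for any number of extra components (Theorem~\ref{thm:exact}).

Section~\ref{sec:prelim} gives the definitions, Section~\ref{sec:general} treats general kernels, and Section~\ref{sec:skew} treats the skew-normal kernel. The complete proofs of the two main theorems are in Appendix A. Appendix B proves the complementary results, on which Appendix A does not depend.

\paragraph{Notation} We write $V(p,p')=\frac12\int|p-p'|$ and $h^2(p,p')=\frac12\int(\sqrt p-\sqrt{p'})^2$, so that $V\le\sqrt2\,h$. The componentwise order on vectors is $\preceq$, and $\prec$ excludes equality. Constants in $\lesssim$ and $O(\cdot)$ may depend on the model and on $G_0$, but not on $G$. The standard normal density and distribution function are $\varphi$ and $\Phi$, regarded as entire functions. Derivatives $\partial^\alpha$ act on the parameter.

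\section{Preliminaries}\label{sec:prelim}

Let $f(x|\eta)$ be a density kernel with $\eta$ in a compact set $\Theta\subset\mathbb R^d$, and put $p_G=\int f(\cdot|\eta)\,dG(\eta)$. Let $\Ocal_k$ be the set of probability measures on $\Theta$ with at most $k$ atoms, and $\Ocal_{k,c_0}$ the subset in which each atom has mass at least $c_0>0$. Fix a class $\Gcal\subset\Ocal_k$ and a measure $G_0=\sum_{i\le k_0}p_i^0\delta_{\eta_i^0}\in\Gcal$ with exactly $k_0$ atoms.

For a vector $\kappa$ of $d$ positive integers, define the transportation cost
\[
T_\kappa(G)=\inf_\pi\int\sum_{l=1}^d|\eta^{(l)}-\zeta^{(l)}|^{\kappa_l}\,d\pi(\eta,\zeta),
\]
where $\pi$ ranges over the couplings of $G$ and $G_0$. This is $\widetilde W_\kappa^{\|\kappa\|_\infty}(G,G_0)$ in the notation of \cite{HN}, and $T_{(r,\dots,r)}(G)=W_r^r(G,G_0)$. Since $\Theta$ is compact, $T_\kappa$ is bounded, it tends to zero exactly when $G\to G_0$ weakly, and
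\begin{equation}\label{eq:mono}
T_{\kappa'}\lesssim T_\kappa\qquad\text{if }\kappa\preceq\kappa'.
\end{equation}

Along a subsequence, any sequence $G\to G_0$ in $\Ocal_k$ can be written as
\begin{equation}\label{eq:rep}
G=\sum_{i,j}p_{ij}\delta_{\eta_{ij}},\qquad \Delta\eta_{ij}:=\eta_{ij}-\eta_i^0\to0,\qquad \Delta p_i:=\sum_jp_{ij}-p_i^0\to0.
\end{equation}
Limit points outside the support of $G_0$ are listed as $\eta_i^0$ with $i>k_0$ and $p_i^0=0$.

\begin{definition}[\cite{HN}]\label{def:sing}
A $\kappa$-minimal form along a sequence \eqref{eq:rep} is a representation
\[
\frac{p_G(x)-p_{G_0}(x)}{T_\kappa(G)}=\sum_{l=1}^L\frac{\xi_l(G)}{T_\kappa(G)}H_l(x)+o(1)\qquad\text{for almost every }x,
\]
with $H_l$ linearly independent modulo null functions and $\xi_l$ polynomial in $\Delta\eta_{ij},\Delta p_i,p_{ij}$. The measure $G_0$ is $\kappa$-singular relative to $\Gcal$ if some sequence in $\Gcal\setminus\{G_0\}$ has such a form with $\xi_l(G)/T_\kappa(G)\to0$ for all $l$.

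The singularity level $\ell(G_0|\Gcal)$ is the supremum of the $r$ for which $G_0$ is $(r,\dots,r)$-singular, and is $0$ if there are none. A vector $\kappa$ is a singularity index if $G_0$ is $\kappa'$-singular for all $\kappa'\prec\kappa$ and for no $\kappa'\succeq\kappa$.
\end{definition}

We use two conditions, both implied by the standing assumptions of \cite{HN}.
\begin{itemize}
\item[(I)] If $G\in\Ocal_k$ and $p_G=p_{G_0}$ almost everywhere, then $G=G_0$.
\item[(S$_r$)] For each $x$, the function $f(x|\cdot)$ is $r$ times continuously differentiable.
\end{itemize}

\section{Singularity structure for general kernels}\label{sec:general}

Minimal forms can be removed from the definition of singularity.

\begin{lemma}\label{lem:ae}
Assume {\rm(S$_r$)} with $r=\|\kappa\|_\infty$.
\begin{itemize}
\item[(a)] $G_0$ is $\kappa$-singular if and only if $(p_G-p_{G_0})/T_\kappa(G)\to0$ almost everywhere along some sequence $G\to G_0$ in $\Gcal\setminus\{G_0\}$.
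\item[(b)] Suppose the $\partial^\alpha f$, $|\alpha|\le r$, are bounded by an integrable function of $x$, locally uniformly in $\eta$. Then $V(p_G,p_{G_0})/T_\kappa(G)\to0$ along a subsequence of any such sequence.
\end{itemize}
\end{lemma}

By (a) and \eqref{eq:mono}, singularity is \emph{monotone}: if it holds for $\kappa$, it holds for every $\kappa'\preceq\kappa$.

\begin{theorem}\label{thm:general}
Assume {\rm(I)} and {\rm(S$_{\|\kappa\|_\infty}$)}, and suppose $G_0$ is not $\kappa$-singular relative to $\Gcal$.
\begin{itemize}
\item[(i)] For every $\kappa'\succeq\kappa$,
\[
\inf_{G\in\Gcal\setminus\{G_0\}}\frac{\|p_G-p_{G_0}\|_\infty}{T_{\kappa'}(G)}>0,\qquad
\inf_{G\in\Gcal\setminus\{G_0\}}\frac{V(p_G,p_{G_0})}{T_{\kappa'}(G)}>0.
\]
\item[(ii)] If $\widehat G_n\in\Gcal$ and $h(p_{\widehat G_n},p_{G_0})=O_P(\delta_n)$, then $T_\kappa(\widehat G_n)=O_P(\delta_n)$.
\end{itemize}
This applies when $\kappa$ is a singularity index, and when $\kappa=(r+1,\dots,r+1)$ with $r=\ell(G_0|\Gcal)<\infty$. In the latter case (i) holds with denominator $W_s^s(G,G_0)$ for all $s\ge r+1$, and $\delta_n=n^{-1/2}$ gives $W_{r+1}(\widehat G_n,G_0)=O_P(n^{-1/(2r+2)})$.
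\end{theorem}

For completeness we record the converse estimate. Here the argument is the same as in \cite{HN}.

\begin{proposition}\label{prop:lower}
Assume {\rm(S$_{r+1}$)} and, for all $i\le k_0$ and $1\le|\alpha|\le r+1$, that
\begin{equation}\label{eq:chi}
\int\frac{(\partial^\alpha f(x|\eta))^2}{f(x|\eta_i^0)}\,dx\quad\text{is bounded for $\eta$ near $\eta_i^0$.}
\end{equation}
Let $G\to G_0$ as in \eqref{eq:rep} with masses bounded away from zero, and let $\xi_l$ be the coefficients of a minimal form given by Taylor expansion to order $r$. Then
\[
h(p_G,p_{G_0})\lesssim\max_l|\xi_l(G)|+W_1^{r+1}(G,G_0).
\]
\end{proposition}

\paragraph{Remark} If $s<r+1$ and all $\xi_l=o(W_1^s)$, the proposition gives $h=o(W_1^s)$ and hence $V=o(W_s^s)$. This is the tightness statement of \cite[Theorem 3.2]{HN}, whose proof also uses \eqref{eq:chi} up to order $r+1$. Le Cam's two-point inequality says that, for any pseudometric $D$ and any estimator based on $n$ observations,
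\begin{equation}\label{eq:lecam}
\max_{G'\in\{G_0,G\}}E_{G'}D(\widehat G_n,G')\ge\tfrac14D(G,G_0)\qquad\text{if }nh^2(p_G,p_{G_0})\le\tfrac18.
\end{equation}
So the minimax $W_1$ risk is $\gtrsim n^{-1/(2s)}$ at the sample sizes $n=\lceil W_1^{-2s}(G,G_0)\rceil$. The bound holds for all large $n$ if consecutive values of $W_1(G,G_0)$ along the sequence have bounded ratios. We do not claim it for all $n$ without such a condition.

\section{Over-fitted mixtures of skew-normal distributions}\label{sec:skew}

Now let $\eta=(\theta,v,m)$ with $v>0$, and
\[
f(x|\eta)=\frac2{\sqrt v}\,\varphi\Big(\frac{x-\theta}{\sqrt v}\Big)\Phi\Big(m\frac{x-\theta}{\sqrt v}\Big),\qquad
w=\frac v{1+m^2},\qquad \lambda=m\sqrt w .
\]
Thus $v=w+\lambda^2$, and $f$ is the density of $\theta+\sqrt w\,Z+\lambda|Z'|$ for independent standard normal $Z,Z'$ \cite{Henze}. Its moment generating function is \cite{Azzalini}
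\begin{equation}\label{eq:mgf}
M(t|\eta)=2e^{\theta t+vt^2/2}\,\Phi(\lambda t),\qquad t\in\mathbb C.
\end{equation}
Each $\partial^\alpha f$ is bounded by some $Ce^{-cx^2}$, locally uniformly in $\eta$. Hence Lemma~\ref{lem:ae}(b) applies, and $\partial^\alpha M$ is the transform of $\partial^\alpha f$.

In these coordinates the generic set of \cite{HN} is
\[
\Scal_0=\big\{G_0:\ \text{all }\lambda_i^0\ne0,\ \text{and the pairs }(\theta_i^0,w_i^0)\text{ are distinct}\big\}.
\]
Define polynomials $g_q$ and, for $\lambda\neq0$, a companion $N$ of $M$ by
\[
e^{at+bt^2/2}=\sum_{q\ge0}g_q(a,b)\,t^q,\qquad
N(t|\eta)=-\sqrt{2/\pi}\;\frac{e^{\theta t+wt^2/2}}{\lambda t}.
\]
Note that $g_q(\tau a,\tau^2b)=\tau^qg_q(a,b)$. The key lemma says that a small change of $\eta$ acts like two Gaussian perturbations, one of $(\theta,v)$ and one of $(\theta,w)$.

\begin{lemma}\label{lem:expand}
Fix $\eta^0$ with $\lambda^0\ne0$. For $\eta$ near $\eta^0$, let $\Delta$ denote increments from $\eta^0$, and put $\eps(\eta)=\max\{|\Delta\theta|,|\Delta v|^{1/2},|\Delta w|^{1/2}\}$. There are smooth functions $A_q,B_q$ of $\eta$ such that
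\begin{equation}\label{eq:expand}
M(t|\eta)=\sum_{q\ge0}\big[A_q\,M(t|\eta^0)+B_q\,N(t|\eta^0)\big]t^q\qquad(t\ne0),
\end{equation}
where $B_0=B_1=0$ and, uniformly in $q$,
\[
A_q=g_q(\Delta\theta,\Delta v),\qquad A_q+B_q=g_q(\Delta\theta,\Delta w)+O(\eps^{q+2}),\qquad |A_q|+|B_q|=O(\eps^q).
\]
\end{lemma}

\begin{lemma}\label{lem:indep}
If $G_0\in\Scal_0$, the functions $t^qM(t|\eta_i^0)$ and $t^qN(t|\eta_i^0)$, for $q\ge0$ and $i\le k_0$, are linearly independent on the imaginary segment $J=[\mathrm i,2\mathrm i]$.
\end{lemma}

\subsection{The system of limiting polynomials}

Let $k>k_0$ and $s=k-k_0+1$. The \emph{Gaussian system} of order $r$, in real unknowns, is
\begin{equation}\label{eq:gauss}
\sum_{j=1}^sd_j^2\,g_q(a_j,b_j)=0,\qquad q=1,\dots,r.
\end{equation}
A solution is non-trivial if all $d_j\ne0$ and some $(a_j,b_j)\ne0$. Let $\rbar$ be the least order with no non-trivial solution. It is finite. Indeed, by Hilbert's basis theorem finitely many of the equations imply all the others. Together they say that $\sum_jd_j^2e^{a_jt+b_jt^2/2}$ is constant, and exponentials with distinct $(a,b)$ are linearly independent.

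To state the system of \cite{HN}, give a multi-index the weight $\wt\alpha=\alpha_1+2\alpha_2+2\alpha_3$, and let $\Fcal=\{\beta:\beta_1\le1,\ \beta_2\beta_3=0\}$. At a point with $m\ne0$, write
\begin{equation}\label{eq:reduce}
\partial^\alpha f=\sum_{\beta\in\Fcal,\ \wt\beta\le\wt\alpha}C_\alpha^\beta(v,m)\,\partial^\beta f .
\end{equation}
The coefficients, denoted $P/(HQ)$ in \cite{HN}, exist and are unique by the next lemma. The \emph{skew-normal system} of order $r$ consists of the $2r-1$ equations
\begin{equation}\label{eq:system}
\sum_{j=1}^sd_j^2\sum_{\wt\alpha=\wt\beta}C_\alpha^\beta(v,m)\,\frac{a_j^{\alpha_1}b_j^{\alpha_2}c_j^{\alpha_3}}{\alpha!}=0,\qquad\beta\in\Fcal,\quad1\le\wt\beta\le r.
\end{equation}
A solution is non-trivial if all $d_j\ne0$ and some $(a_j,b_j,c_j)\ne0$. Let $\rho(v,m,k-k_0)$ be the least order with no non-trivial solution, and put
\[
R(G_0,k)=\max_{i\le k_0}\rho(v_i^0,m_i^0,k-k_0).
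\]

\begin{lemma}\label{lem:split}
Let $m\ne0$. The expansion \eqref{eq:reduce} exists and is unique, and \eqref{eq:system} is equivalent to
\[
\sum_jd_j^2g_q(a_j,b_j)=\sum_jd_j^2g_q(a_j,b_j')=0\quad(1\le q\le r),\qquad b':=\frac b{1+m^2}-\frac{2vm\,c}{(1+m^2)^2}.
\]
Consequently $\rho(v,m,k-k_0)=\rbar$.
\end{lemma}

\subsection{The theorem for skew-normal mixtures}

\begin{theorem}\label{thm:skew}
Let $G_0\in\Scal_0$, $R=R(G_0,k)$ and $\overline\kappa=(R,\lceil R/2\rceil,\lceil R/2\rceil)$. Then $V(p_G,p_{G_0})\gtrsim T_{\overline\kappa}(G)$ for $G\in\Ocal_{k,c_0}$ near $G_0$. Moreover,
\begin{itemize}
\item[(i)] $\ell(G_0|\Ocal_{k,c_0})\le R-1$;
\item[(ii)] $G_0$ has a singularity index $\kappa\preceq\overline\kappa$ relative to $\Ocal_{k,c_0}$.
\end{itemize}
\end{theorem}

\subsection{Exact singularity level and index}

Zhang and Zhang \cite{ZZ} proved that, for $s\ge2$, system \eqref{eq:gauss} has a non-trivial solution at order $2s-1$ and none at order $2s$. Thus $\rbar=2s$. This result is used only from here on.

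Let $x_j,\omega_j$ be the nodes and positive weights of the $s$-point Gauss--Hermite rule, which matches the standard normal moments through degree $2s-1$. Let $G^\theta,G^v,G^m$ denote the marginals of $G$.

\begin{theorem}\label{thm:exact}
Let $G_0\in\Scal_0\cap\Ocal_{k,c_0}$ and $s=k-k_0+1\ge2$.
\begin{itemize}
\item[(a)] Condition {\rm(I)} holds. If $\widehat G_n\in\Ocal_{k,c_0}$ and $h(p_{\widehat G_n},p_{G_0})=O_P(\delta_n)$, then $T_{(2s,s,s)}(\widehat G_n)=O_P(\delta_n)$.
\end{itemize}
Suppose further that $\eta_1^0$ is interior to $\Theta$ and $c_0\le p_1^0\min_j\omega_j$.
\begin{itemize}
\item[(b)] $G_0$ is $\kappa$-singular relative to $\Ocal_{k,c_0}$ if and only if $\min\{\kappa_1,2\kappa_2,2\kappa_3\}<2s$. So its level is $2s-1$, and its only singularity index is $(2s,s,s)$.
\item[(c)] Over any neighborhood of $G_0$ in $\Ocal_{k,c_0}$, and for all large $n$, the minimax $W_1$ risk is $\gtrsim n^{-1/(4s)}$ for $G^\theta$ and $\gtrsim n^{-1/(2s)}$ for $G^v$ and $G^m$.
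\end{itemize}
\end{theorem}

\paragraph{Remark} The inequality $\rho\le\rbar$ and the case $s=2$ of (b) appear in \cite{HN}. Proposition 4.3(b) there also reports $\rho(1,\pm2,2)=5$, whereas Lemma~\ref{lem:split} gives $6$. The reason is that the equations displayed for that computation differ from the defining system \eqref{eq:system}. For example, with $K=(m^3+m)/v$, formula \eqref{eq:graded} below gives for $\beta=(0,0,2)$ the equation
\[
\sum_jd_j^2\Big\{\frac{K^2}{12}a_j^4-Ka_j^2c_j-\frac K{m^2}b_jc_j+c_j^2+\frac1{m^2}\Big[\frac{K^2}6a_j^4+\frac{K^2}2a_j^2b_j-Ka_j^2c_j\Big]\Big\}=0.
\]
The terms in square brackets are absent from the display in \cite{HN}. The statement of their Theorem 4.1 refers to \eqref{eq:system} and is unaffected.

\section{Discussion}

The equality of the two levels has a simple reason. With $\lambda$ held fixed, a skew-normal mixture is a Gaussian mixture convolved with a fixed half-normal law, so every Gaussian cancellation survives. Lemma~\ref{lem:expand} shows that letting $\lambda$ vary creates no cancellation of higher order. The two conditions defining $\Scal_0$ are exactly those used in Lemma~\ref{lem:indep}. We have not revisited the exact-fitted mixtures outside $\Scal_0$ studied in the appendices of \cite{HN}, and our argument needs the lower bound $c_0$ on the masses, as theirs does.

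\begin{thebibliography}{99}\small
\bibitem{Azzalini} A.~Azzalini. A class of distributions which includes the normal ones. \emph{Scand. J. Statist.} 12:171--178, 1985.
\bibitem{Chen} J.~Chen. Optimal rate of convergence for finite mixture models. \emph{Ann. Statist.} 23:221--233, 1995.
\bibitem{HK} P.~Heinrich and J.~Kahn. Strong identifiability and optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.} 46:2844--2870, 2018.
\bibitem{Henze} N.~Henze. A probabilistic representation of the `skew-normal' distribution. \emph{Scand. J. Statist.} 13:271--275, 1986.
\bibitem{HN16} N.~Ho and X.~Nguyen. Convergence rates of parameter estimation for some weakly identifiable finite mixtures. \emph{Ann. Statist.} 44:2726--2755, 2016.
\bibitem{HN} N.~Ho and X.~Nguyen. Singularity structures and impacts on parameter estimation in finite mixtures of distributions. \emph{SIAM J. Math. Data Sci.} 1:730--758, 2019. Numbering follows arXiv:1609.02655.
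\bibitem{Jain} S.~Jain, M.~Levine, P.~Radivojac and M.~W.~Trosset. Identifiability of two-component skew normal mixtures with one known component. arXiv:1801.00038.
\bibitem{KMV} A.~T.~Kalai, A.~Moitra and G.~Valiant. Efficiently learning mixtures of two Gaussians. \emph{Proc. STOC}, 2010.
\bibitem{NLRH} H.~Nguyen, D.~Le, A.~Rinaldo and N.~Ho. Separation-dependent minimax rates for finite location-scale Gaussian mixtures. arXiv:2612.46005.
\bibitem{Nguyen} X.~Nguyen. Convergence of latent mixing measures in finite and infinite mixture models. \emph{Ann. Statist.} 41:370--400, 2013.
\bibitem{NW} X.~Nguyen and Y.~Wei. Optimal transport based theory for latent structured models. arXiv:2601.11465.
\bibitem{NIST} F.~W.~J.~Olver et al., editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.
\bibitem{Teicher} H.~Teicher. Identifiability of finite mixtures. \emph{Ann. Math. Statist.} 34:1265--1269, 1963.
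\bibitem{WMN} Y.~Wei, S.~Mukherjee and X.~Nguyen. Minimum $\Phi$-distance estimators for finite mixing measures. arXiv:2304.10052.
\bibitem{WY} Y.~Wu and P.~Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48:1981--2007, 2020.
\bibitem{ZZ} Y.~Zhang and Q.~Zhang. Solving the Ho--Nguyen conjecture for Gaussian mixtures: applications to mixtures of experts. arXiv:2610.27265.
\end{thebibliography}

\appendix

\section{Appendix: Proofs of the main theorems}

\subsection{Proofs for Section~\ref{sec:general}}

\paragraph{PROOF OF LEMMA~\ref{lem:ae}}
The ``only if'' part of (a) is immediate from Definition~\ref{def:sing}. For the converse, pass to a subsequence of the form \eqref{eq:rep}. Eventually $\|\Delta\eta_{ij}\|$ is at most the distance from $\eta_{ij}$ to the support of $G_0$, so
\[
\sum_{i,j}p_{ij}\|\Delta\eta_{ij}\|^r\lesssim W_r^r(G,G_0)\lesssim T_\kappa(G).
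\]
Expand each $f(x|\eta_{ij})$ about $\eta_i^0$ to order $r$, and express the result in a basis $H_1,\dots,H_L$ of the span of the $\partial^\alpha f(\cdot|\eta_i^0)$, $|\alpha|\le r$. The total remainder is $o(T_\kappa)$ for each $x$, so this is a minimal form. By hypothesis, $\sum_l(\xi_l/T_\kappa)H_l(x)\to0$ on a set of full measure. As $x$ ranges over this set, the vectors $(H_l(x))_{l\le L}$ span $\mathbb R^L$, by independence. Hence every $\xi_l/T_\kappa\to0$.

In (b), the $H_l$ are integrable, and the remainder divided by $T_\kappa$ tends to zero in $L^1$ by dominated convergence. \qed

\paragraph{PROOF OF THEOREM~\ref{thm:general}}
By \eqref{eq:mono} we may take $\kappa'=\kappa$. If either infimum is zero, then $(p_G-p_{G_0})/T_\kappa(G)\to0$ in $L^\infty$ or in $L^1$ along some sequence. Pass to a subsequence along which this holds almost everywhere and $G\to G_*\in\Ocal_k$. Since $T_\kappa$ is bounded and $f(x|\cdot)$ is continuous, $p_{G_*}=p_{G_0}$ almost everywhere, so $G_*=G_0$ by (I). Lemma~\ref{lem:ae}(a) now makes $G_0$ $\kappa$-singular, a contradiction. Part (ii) follows from $V\le\sqrt2\,h$, and the last assertion from $W_s^s\lesssim W_{r+1}^{r+1}$. \qed

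\subsection{Proofs for Section~\ref{sec:skew}}

\paragraph{PROOF OF LEMMA~\ref{lem:expand}}
Write $\lambda_0=\lambda^0$. Substituting $\Phi(\lambda t)=\Phi(\lambda_0t)+t\int_{\lambda_0}^\lambda\varphi(ut)\,du$ into \eqref{eq:mgf} gives
\[
M(t|\eta)=A(t)M(t|\eta^0)+B(t)N(t|\eta^0),
\]
where
\[
A(t)=e^{\Delta\theta\,t+\Delta v\,t^2/2},\qquad B(t)=-t^2A(t)\int_{\lambda_0}^\lambda\lambda_0\,e^{(\lambda_0^2-u^2)t^2/2}\,du .
\]
Let $A_q,B_q$ be the Taylor coefficients of these entire functions. If the factor $\lambda_0$ in front of the exponential is replaced by $u$, the integral becomes elementary. Since $\lambda^2-\lambda_0^2=\Delta v-\Delta w$, we obtain
\begin{equation}\label{eq:error}
A(t)+B(t)-e^{\Delta\theta\,t+\Delta w\,t^2/2}=t^2A(t)\int_{\lambda_0}^\lambda(u-\lambda_0)\,e^{(\lambda_0^2-u^2)t^2/2}\,du .
\end{equation}
Near $\eta^0$, $\lambda$ has the sign of $\lambda_0$, so $|\lambda-\lambda_0|\le2\eps^2/|\lambda_0|$. We may assume $\eps>0$. On the disc $|t|\le1/\eps$ all the exponentials above are bounded. There $A$ and $B$ are $O(1)$, and \eqref{eq:error} is $O(\eps^{-2}\eps^4)=O(\eps^2)$. Cauchy's estimate on this disc gives the stated bounds. \qed

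\paragraph{PROOF OF LEMMA~\ref{lem:indep}}
Put $\Psi=\Phi/\varphi$ and drop the superscripts $0$. By \eqref{eq:mgf} and analytic continuation, a non-trivial relation on $J$ gives
\[
\sum_ie^{\theta_it+w_it^2/2}F_i(t)=0\quad(t\neq0),\qquad F_i(t)=P_i(t)\Psi(\lambda_it)+Q_i(t)/t,
\]
with polynomials $P_i,Q_i$. We keep only the indices with $(P_i,Q_i)\ne(0,0)$.

Let $t=\tau e^{\mathrm i\pi/3}$ with $\tau\to\infty$. The Mills ratio expansion \cite[Eq.~7.12.1]{NIST} states that
\begin{equation}\label{eq:mills}
\Psi(z)\sim\sum_{q\ge0}\frac{(-1)^{q+1}(2q-1)!!}{z^{2q+1}}\qquad\text{as }z\to\infty,\quad|\arg(-z)|\le\tfrac{3\pi}4-\delta,
\end{equation}
for any $\delta>0$. It applies to $z=\lambda_it$ for either sign of $\lambda_i$. The series diverges, so it is not the expansion of a rational function at infinity. The asymptotic series of $F_i$ is therefore non-zero, and $|F_i(t)|\asymp\tau^{e_i}$ for some integer $e_i$.

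The $i$th term of the relation thus has modulus of order $\tau^{e_i}e^{\theta_i\tau/2-w_i\tau^2/4}$. The pairs $(\theta_i,w_i)$ are distinct. So among the terms with least $w_i$, the one with greatest $\theta_i$ dominates every other term, a contradiction. \qed

\paragraph{PROOF OF LEMMA~\ref{lem:split}}
The transform is injective, so we may replace $f$ by $M$ in \eqref{eq:reduce}. Evaluate $M$, $N$ and all derivatives at $\eta^0=(\theta,v,m)$. Let $\Ucal_{-1}=\{0\}$, and let $\Ucal_q$ be the span of $t^lM$ for $0\le l\le q$ and $t^lN$ for $2\le l\le q$. These generators are independent, by Lemma~\ref{lem:indep} for a single atom.

Put $\eta=\eta^0+(\tau a,\tau^2b,\tau^2c)$ in \eqref{eq:expand}. Then $\eps=O(|\tau|)$ and $\Delta w=\tau^2b'+O(\tau^4)$. The terms of index above $q$ sum to $O(|\tau|^{q+1})$, and those of index below $q$ lie in $\Ucal_{q-1}$. Taking the coefficient of $\tau^q$ gives
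\begin{equation}\label{eq:graded}
\sum_{\wt\alpha=q}\frac{a^{\alpha_1}b^{\alpha_2}c^{\alpha_3}}{\alpha!}\,\partial^\alpha M\equiv g_q(a,b)\,t^qM+\big[g_q(a,b')-g_q(a,b)\big]t^qN\pmod{\Ucal_{q-1}}.
\end{equation}
Comparing monomials in $a,b,c$ shows that $\partial^\alpha M\in\Ucal_{\wt\alpha}$.

For $q\le1$, $\Fcal$ has one element of weight $q$, and the corresponding derivative is $t^qM$. For $q=e+2l\ge2$ with $e\in\{0,1\}$, it has two, $(e,l,0)$ and $(e,0,l)$. By \eqref{eq:graded}, the first derivative has a non-zero $t^qM$ coordinate. The second is congruent to a non-zero multiple of $t^qN$, because $\partial b'/\partial c\ne0$. So the $\partial^\beta M$ with $\beta\in\Fcal$ and $\wt\beta=q$ form a basis of $\Ucal_q/\Ucal_{q-1}$. This gives the existence and uniqueness of \eqref{eq:reduce}.

Now evaluate \eqref{eq:graded} at $(a_j,b_j,c_j)$, multiply by $d_j^2$ and sum over $j$. The coordinates of the left side in this basis are the expressions in \eqref{eq:system} with $\wt\beta=q$. The right side vanishes exactly when both Gaussian equations of index $q$ hold. This proves the equivalence.

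Finally, $(a,b,c)\mapsto(a,b,b')$ is a linear bijection. A non-trivial solution of \eqref{eq:system} is therefore non-trivial for one of the two Gaussian systems. Conversely, a non-trivial solution of \eqref{eq:gauss} gives one of \eqref{eq:system} on taking $b_j'=b_j$. \qed

\paragraph{PROOF OF THEOREM~\ref{thm:skew}}
By Lemma~\ref{lem:split}, $R=\rbar$. Let $G\in\Ocal_{k,c_0}$ be close to $G_0$, and write $V=V(p_G,p_{G_0})$. Since all masses are at least $c_0$, each atom of $G$ is close to an atom of $G_0$. Label them $\eta_{ij}$ as in \eqref{eq:rep}. Each of the $k_0$ clusters is non-empty, so each has at most $s$ members. Apply Lemma~\ref{lem:expand} at every $\eta_i^0$, and set
\[
\eps=\max_{i,j}\eps(\eta_{ij}),\qquad X_{iq}=\sum_jp_{ij}A_q(\eta_{ij})-p_i^0\,1_{\{q=0\}},\qquad Y_{iq}=\sum_jp_{ij}B_q(\eta_{ij}).
\]

\emph{Step 1: $V$ controls the coefficients.} Uniformly for $t\in J$,
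\[
\int e^{tx}(p_G-p_{G_0})(x)\,dx=\sum_{i\le k_0}\sum_{q\le R}\big[X_{iq}M(t|\eta_i^0)+Y_{iq}N(t|\eta_i^0)\big]t^q+O(\eps^{R+1}).
\]
The left side has modulus at most $2V$. By Lemma~\ref{lem:indep}, the maximum modulus of the double sum on $J$ is a norm on the finite-dimensional space of its coefficients. Hence
\begin{equation}\label{eq:coef}
|X_{iq}|+|Y_{iq}|\lesssim V+\eps^{R+1}\qquad(0\le q\le R).
\end{equation}

\emph{Step 2: the coefficients control $\eps$.} By the definition of $\rbar$, the continuous function $\max_{1\le q\le R}|\sum_{j\le s}p_jg_q(a_j,b_j)|$ has a positive minimum $\gamma$ on the compact set
\[
p_1,\dots,p_s\in[c_0,1],\qquad\max_j\max\{|a_j|,|b_j|\}=1.
\]
Suppose $\eps>0$, and take a cluster $i$ in which $\eps$ is attained. For $u=v$ or $u=w$, the array $(p_{ij},\Delta\theta_{ij}/\eps,\Delta u_{ij}/\eps^2)_j$, padded with entries $(1,0,0)$, lies in this set. By homogeneity, Lemma~\ref{lem:expand} and \eqref{eq:coef}, some $q\in\{1,\dots,R\}$ satisfies
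\[
\gamma\eps^q\le\Big|\sum_jp_{ij}\,g_q(\Delta\theta_{ij},\Delta u_{ij})\Big|\le|X_{iq}|+|Y_{iq}|+O(\eps^{q+2})\lesssim V+\eps^{q+1}.
\]
For small $\eps$ this gives $\eps^R\le\eps^q\lesssim V$. The bound $\eps^R\lesssim V$ is trivial if $\eps=0$. In both cases \eqref{eq:coef} then gives $|\Delta p_i|=|X_{i0}|\lesssim V$.

\emph{Step 3: conclusion.} Since $m=\lambda/\sqrt w$, we have $|\Delta m_{ij}|\lesssim\eps^2$. Transporting as much mass as possible within the clusters yields
\[
T_{\overline\kappa}(G)\lesssim\eps^R+\sum_i|\Delta p_i|\lesssim V .
\]
By Lemma~\ref{lem:ae}, $G_0$ is not $\overline\kappa$-singular. By monotonicity it is not $(r,r,r)$-singular for any $r\ge R$, which is (i). For (ii), take a minimal element of the finite non-empty set of $\kappa\preceq\overline\kappa$ for which $G_0$ is not $\kappa$-singular. By minimality and monotonicity it is a singularity index. \qed

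\section{Appendix: Proofs of the complementary results}

\paragraph{PROOF OF PROPOSITION~\ref{prop:lower}}
Put $\|g\|_*^2=\int g^2/p_{G_0}$, so that $h(p_G,p_{G_0})\le\|p_G-p_{G_0}\|_*$. Since the masses are bounded below, every limit point in \eqref{eq:rep} is an atom of $G_0$, and $\|\Delta\eta_{ij}\|\lesssim W_1(G,G_0)$. By \eqref{eq:chi} and $p_{G_0}\ge p_i^0f(\cdot|\eta_i^0)$, each $\|H_l\|_*$ is finite. By the same facts and Minkowski's inequality, the Taylor remainder in integral form has norm $O(W_1^{r+1})$. \qed

\paragraph{PROOF OF THEOREM~\ref{thm:exact}}
(a) We first show that the kernels with $m\ge0$ are linearly independent. Given a non-trivial relation, group its terms by $(\theta,w)$. The transform of a group has the form $e^{\theta t+wt^2/2}\sum_j\mu_j\Psi(\lambda_jt)$, with $\mu_j\ne0$ and distinct $\lambda_j\ge0$. By \eqref{eq:mills}, this sum has a non-zero asymptotic series on the ray $\arg t=\pi/3$. Indeed, if some $\lambda_j=0$, its constant term is non-zero. Otherwise some $\sum_j\mu_j\lambda_j^{-2q-1}$ is non-zero, by Vandermonde's determinant. One group then dominates, as in the proof of Lemma~\ref{lem:indep}, a contradiction.

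Since $f(\cdot|\theta,v,-m)=2f(\cdot|\theta,v,0)-f(\cdot|\theta,v,m)$, it follows that $p_G$ determines every difference $G\{(\theta,v,m)\}-G\{(\theta,v,-m)\}$. A measure $G_0\in\Scal_0$ gives no mass to $(\theta_i^0,v_i^0,-m_i^0)$. So $p_G=p_{G_0}$ forces $G\{\eta_i^0\}\ge p_i^0$ for all $i$, and hence $G=G_0$. This is (I). The rate follows from Theorems~\ref{thm:general} and~\ref{thm:skew} with $R=2s$.

(b) By the proof of Theorem~\ref{thm:skew} and monotonicity, $G_0$ is not $\kappa$-singular when $\kappa\succeq(2s,s,s)$. For the converse we use the Gauss--Hermite construction of \cite{WY,ZZ} with $\lambda$ held fixed. Let $G_\eps$ be obtained from $G_0$ by replacing $\eta_1^0$ with the atoms
\[
\Big(\theta_1^0+\eps x_j,\ \ v_1^0-\eps^2,\ \ \lambda_1^0\big/\sqrt{w_1^0-\eps^2}\Big)\quad\text{of mass }p_1^0\omega_j,\qquad j=1,\dots,s.
\]
For small $\eps>0$ we have $G_\eps\in\Ocal_{k,c_0}$ and $T_\kappa(G_\eps)\asymp\eps^{\min\{\kappa_1,2\kappa_2,2\kappa_3\}}$. All the new atoms have $\lambda=\lambda_1^0$, so the transform of $p_{G_\eps}-p_{G_0}$ is
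\[
p_1^0M(t|\eta_1^0)\Big(e^{-\eps^2t^2/2}\sum_j\omega_je^{\eps tx_j}-1\Big)=O(\eps^{2s})\qquad\text{for each }t.
\]
Thus the $\eps$-derivatives of $p_{G_\eps}$ of orders $1,\dots,2s-1$ vanish at $\eps=0$.

Next we check \eqref{eq:chi}. On the real line $\varphi(z)/\Phi(z)\lesssim1+|z|$. So, locally uniformly in $\eta$, each $|\partial^\alpha f|/f$ is bounded by a polynomial in $|x|$, of degree two when $|\alpha|=1$. In particular $f(x|\eta)\le f(x|\eta_1^0)\exp\{C\|\eta-\eta_1^0\|(1+x^2)\}$. The Gaussian decay of $f(\cdot|\eta_1^0)$ now gives \eqref{eq:chi} at $\eta_1^0$ for every $\alpha$.

Taylor's formula in $\eps$, with the integral remainder measured in $\|\cdot\|_*$, therefore yields
\begin{equation}\label{eq:hell}
h(p_{G_\eps},p_{G_0})=O(\eps^{2s}).
\end{equation}
If $\min\{\kappa_1,2\kappa_2,2\kappa_3\}<2s$, then $V(p_{G_\eps},p_{G_0})/T_\kappa(G_\eps)\to0$, so $G_0$ is $\kappa$-singular by Theorem~\ref{thm:general}(i).

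(c) The marginals of $G_0$ have finite support. So for small $\eps$, the $W_1$ distance between the marginals of $G_\eps$ and $G_0$ is $\gtrsim\eps$ for $\theta$, and $\gtrsim\eps^2$ for $v$ and $m$. Take $\eps=cn^{-1/(4s)}$ with a small constant $c>0$, and combine \eqref{eq:hell} with \eqref{eq:lecam}. \qed

\end{document}
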